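# Predicting the equation from chaotic data without time labels

Claude

*Autonomous unpublished manuscript*

## Abstract

Nonlinear singular value decomposition recovers a polynomial map from consecutive values of an orbit. We show that the timing is not needed. Pool values from $k$ runs of any polynomial of degree $d\ge2$, at arbitrary times, and discard their times, their order and their run labels. For almost all initial conditions, any $d+3k+13$ of these values determine the polynomial, up to an explicit symmetry that never occurs for real maps of even degree. No $d+k+1$ of them do. For one run the optimal number of values therefore lies between $d+3$ and $d+16$.

## Introduction

Ulam and von Neumann proposed the map $z\mapsto4z(1-z)$ as a source of random numbers [Ulam & von Neumann 1947]. Its output loses the appearance of randomness when each value is plotted against the next. Vaidya and Anand turned this into a method for finding the equation: they add nonlinear columns to a delay matrix and read the coefficients from a null vector [Vaidya & Anand 2006].

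Suppose instead that we receive only a set of numbers. Neighbouring samples may be one step or a million steps apart, and they may come from different runs. No delay matrix can be formed. A competing equation may connect the numbers in any order, with any number of unseen steps between them, so infinitely many arrangements have to be excluded. We prove that a short list of values excludes all the wrong equations. Throughout, the data are exact and the degree is known.

## Geometry of unlabelled data

**Delay matrix**

Given $d+2$ distinct consecutive values, the $d+1$ rows $(1,z_t,\dots,z_t^d,z_{t+1})$ have a one-dimensional null space, which gives the map. Extrapolation from consecutive terms in several variables was studied in [Lagarias & Reeds 1988]. For analytic models with $r$ parameters, $2r+1$ generic experiments suffice, provided the experiments are known [Sontag 2002]. Numerical reconstruction without time labels, from the distribution of the samples, is developed in [Zeng et al. 2023].

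**Intersections of orbits**

Write $f^t$ for the $t$-th iterate and $O_f(x)=\{f^t(x):t\ge0\}$. The closest earlier result is the following [Ghioca, Tucker & Zieve 2008]: if complex polynomials of the same degree $d\ge2$ have orbits with infinite intersection, then they have a common iterate. It has been extended to unequal degrees [Ghioca, Tucker & Zieve 2012] and to rational functions [arXiv:2612.39473]. In our setting it says that infinitely many unlabelled values identify the map. A uniform bound is known for the related problem of common preperiodic points [Gong & Yap 2026]. We know of no published result giving the number of unlabelled values required.

**Fitting a polynomial to unlabelled data**

Let $f\in\mathbb C[z]$ have degree $d\ge2$. Let $c$ be the mean of its roots and put $F(z)=f(c+z)-c$. Call initial conditions $x_1,\dots,x_k$ *generic* if they are algebraically independent over the field generated by the coefficients of $f$. This holds for almost every point of $\mathbb R^k$. For $k=1$ it fails only on a countable set.

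A *data set* is any finite subset of $O_f(x_1)\cup\dots\cup O_f(x_k)$. A polynomial $g$ *explains* it if it lies in a union of $k$ orbits of $g$.

**Theorem 1.** *Let the initial conditions be generic, and let $g\in\mathbb C[z]$ have degree $d$. If $g$ explains a data set of at least $d+3k+13$ values, then*
$$g(c+z)-c=A\,F(z),\qquad F(Az)=A^dF(z)$$
*for a root of unity $A$, and $f$ and $g$ have a common iterate. If $f$ and $g$ are real, then either $g=f$, or $F$ is an odd function and $g=2c-f$.*

**Theorem 2.** *For generic initial conditions, every data set of $d+k+1$ values is explained by a polynomial of degree $d$ that is not of this form. It can be taken real if the data are real.*

The symmetry in Theorem 1 is unavoidable. If $F$ is odd, then $f$ and $2c-f$ have the same second iterate.

Theorem 1 also applies when every run is short. For example, $d+13$ runs with four values each suffice. This does not follow from a bound for the intersection of two orbits, since by Theorem 2 unrelated orbits can share $d+2\ge4$ points.

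## Details of the method

We regard the data as functions of the initial conditions and measure them by their degrees. The early values will bound the size of the coefficients of $g$, whatever the gaps between them. Three later values will then force $g$ to agree with $f$.

Heights over function fields were used for orbit intersections in [Ghioca, Tucker & Zieve 2012]. Confining orbits to small discs and applying the product formula to differences of points is a method of [Benedetto 2007], also used in [Ingram 2015] and [Looper 2021]. Our last steps are a finite form of the comparison of Böttcher coordinates, as in [Baker & DeMarco 2011]. The main new ingredient is Lemma 3, which needs only $d+3$ pairs of points and allows each pair to lie on a different orbit.

Extend $x_1,\dots,x_k$ to a transcendence basis, over the coefficient field of $f$, of the field generated by these numbers and the coefficients of $f$ and $g$. Adjoin the added basis elements to the coefficient field of $f$, and let $\Omega\subset\mathbb C$ be the algebraic closure of the result. The $x_j$ remain independent over $\Omega$, and $g$ is defined over a finite extension $K$ of $\Omega(x_1,\dots,x_k)$. We take $K$ large enough to contain the finitely many roots used below.

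After an affine change of coordinate over $\Omega$, we may assume that $f$ is monic with no $z^{d-1}$ term. Then $c=0$ and $F=f$.

Let $T$ exceed all the sampling times. For each $j$, the field $K$ is a function field in one variable over $\Omega(x_l:l\ne j)$. Take its places with their usual product-formula weights, scaled so that the poles of $x_j$ have total weight $d^{jT}$. Combine these $k$ families of places $v$, with weights $n_v>0$, and write
$$\langle\phi\rangle=\sum_vn_v\phi(v),\qquad h(y)=\langle\log^+|y|\rangle .$$
We omit the subscript from $|\cdot|_v$. The following facts are standard or immediate from the construction.

- Each absolute value is ultrametric and equals $1$ on $\Omega^*$.
- The product formula $\langle\log|y|\rangle=0$ holds for $y\in K^*$. Hence $h(1/y)=h(y)$. Also $h(yy')$ and $h(y\pm y')$ are at most $h(y)+h(y')$.
- We have $h(x_j)=d^{jT}$, and at no place do two different $x_j$ have modulus greater than $1$.

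Since nonzero integers have modulus $1$,
$$|B-1|<1\quad\Longrightarrow\quad|B^n-1|=|B-1|\qquad(n\ge1).\tag{1}$$

## Generation of data

The coefficients of $f$ lie in $\Omega$, so at every place
$$\log^+|f^t(x_j)|=d^t\log^+|x_j|.\tag{2}$$
Thus $h(f^t(x_j))=d^{jT+t}$, and the data have distinct powers of $d$ as their heights. List them as $\zeta_1,\dots,\zeta_N$ in order of increasing height, where $N\ge d+3k+13$.

Put $p=d+k+3$. Call $\zeta_1,\dots,\zeta_p$ *early* and $\zeta_{p+10},\dots,\zeta_N$ *late*. If $S$ is the sum of the heights of the early values, then $S<2h(\zeta_p)$. Therefore
$$h(w)>\tfrac12d^{10}S\qquad\text{for every late value }w.\tag{3}$$

For an early value $z$, define its *successor* to be the first early value among $g(z),g^2(z),\dots$, if there is one. Every early value is a successor, except possibly the first early value on each of the $k$ orbits of $g$. So there are at least $n=d+3$ distinct successors. Choose early values $z_1,\dots,z_n$ with distinct successors $g^{s_i}(z_i)$, where $s_i\ge1$.

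The successor of $z$ is determined by $g(z)$, so the points $g(z_i)$ are distinct. Let $Z$ consist of the $z_i$ and their successors. Then $|Z|\le2d+6$.

## Prediction of Equation from Data

### (1) Estimate at one place

Let $A$ be the leading coefficient of $g$. Choose $\alpha$ with $\alpha^{d-1}=A$ and a fixed point $\beta$ of $g$. In the coordinate $u=\alpha(z-\beta)$, the map $g$ becomes
$$q(u)=\prod_{j=1}^d(u-r_j),\qquad q(0)=0.$$
Let $V$ and $u_i$ be the images of $Z$ and $z_i$ in this coordinate, and put $y_i=q(u_i)$.

Fix a place. Let $e^m$ and $e^{m+\delta}$ be the smallest and largest distances between distinct points of $V$. Define
$$R=e^\lambda=\max(1,|r_1|,\dots,|r_d|),\qquad \nu=\max(0,-m),$$
$$E=3\delta+(2d-3)\nu,\qquad D=\sum_{i<j}\log|y_i-y_j|.$$

**Lemma 3.** *Every point of $V$ has modulus at most $Re^{2\delta}$, and $m\le2\delta$. Moreover,*
$$\lambda\le E\quad\text{if }d\le4,\qquad\qquad\lambda+\frac{D}{2d-8}\le6dE\quad\text{if }d\ge5.$$

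*Proof. Size of the points.* If $|u|>R$, then $|q(u)|=|u|^d>|u|$. Let $\rho=\max_{u\in V}|u|$ and suppose that $\rho>Re^{2\delta}$.

If $V$ had diameter less than $\rho$, all its points would have modulus $\rho$, and $u_1$ could not return to $V$. Hence $e^m\ge\rho e^{-\delta}$. One of $u_1,u_2$ then has modulus at least $\rho e^{-\delta}>R$. Its return to $V$ gives $(\rho e^{-\delta})^d\le\rho$. So $\rho\le e^{2\delta}$, a contradiction.

An orbit that leaves the disc of radius $Re^{2\delta}$ never returns to it. We conclude that
$$|q^s(u_i)|\le Re^{2\delta}\qquad(0\le s\le s_i).\tag{4}$$

*Position of the roots.* If $R=1$, then $m\le2\delta$ follows from the bound on $\rho$. Suppose $R>1$. One root is $0$ and another has modulus $R$, so every point is at distance at least $R$ from some root. Consequently:

$(*)$ If $|q(y)|\le Re^{2\delta}$, the distances from $y$ to the other $d-1$ roots have product at most $e^{2\delta}$.

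Each root is at distance less than $e^m$ from at most one point of $V$. As $n>d$, some $u_i$ is at distance at least $e^m$ from all the roots. Call this point $u$, and number the roots so that $|u-r_d|\ge R$. By (4) and $(*)$, we have $(d-1)m\le2\delta$, so again $m\le2\delta$. The same product bound gives
$$|u-r_j|\le e^{2\delta+(d-2)\nu}\qquad(j<d).$$
Put $\varepsilon=3\delta+(d-2)\nu$. Then $V$ and $r_1,\dots,r_{d-1}$ all lie within $e^\varepsilon$ of $u$, and $E=\varepsilon+(d-1)\nu$.

*Two classes of images.* Suppose now that $\lambda>E$. We claim that each $y_i$ is either
$$\textit{near: }\ |y_i-u|\le e^\varepsilon,\qquad\text{or}\qquad\textit{far: }\ |y_i-r_d|\le e^{\varepsilon}R^{2-d}.$$
If $s_i=1$, then $y_i\in V$, so it is near. If $s_i\ge2$, then (4) and $(*)$ place $y_i$ within $e^{2\delta}$ of a root. If that root is $r_j$ with $j<d$, then $y_i$ is near. If it is $r_d$, then $y_i$ is at distance at least $R$ from each of the other roots, and (4) shows that it is far. The classes are disjoint because $R>e^\varepsilon$.

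Neither class has $d$ members. Otherwise, let $I$ be a set of $d$ indices in one class, and let $b$ be its centre, $u$ or $r_d$. Apply Lagrange interpolation to $q(X)-b-\prod_{i\in I}(X-u_i)$ and compare the coefficients of $X^{d-1}$:
$$\sum_{i\in I}\frac{y_i-b}{\prod_{l\in I\setminus\{i\}}(u_i-u_l)}=\sum_{i\in I}(u_i-u)-\sum_{j=1}^d(r_j-u).$$
The left side has modulus at most $e^E<R$. On the right, $r_d-u$ has modulus at least $R$ and every other term is smaller. This is impossible.

It follows that $d+3\le2(d-1)$, so $d\ge5$. This proves the lemma for $d\le4$.

*Distances between the images.* Still assuming $\lambda>E$, let $n_0$ points be near and $n_1$ be far. Then $n_0\le d-1$ and $n_1\ge4$. The logarithm of the distance is at most $\varepsilon$ for two near points, $\varepsilon+\lambda$ for a mixed pair, and $\varepsilon-(d-2)\lambda$ for two far points. Hence
$$D\le\binom n2\varepsilon+\lambda n_1\Big(n_0-\frac{(d-2)(n_1-1)}2\Big)\le\binom n2E-2(d-4)\lambda.$$
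If instead $\lambda\le E$, then (4) gives $D\le\binom n2(\lambda+2\delta)\le2\binom n2E$. For $d\ge5$, in either case,
$$\lambda+\frac D{2d-8}\le\Big(1+\frac{(d+3)(d+2)}{2(d-4)}\Big)E\le6dE.$$
The last inequality follows from $11d^2-55d+2\ge0$. ∎

### (2) Size of the coefficients

Write $g=Ag_1$ with $g_1$ monic.

**Lemma 4.** *There is a function $M\ge0$ on the places, with finite support, such that $\big|\log|\alpha|\big|\le M$, the coefficient of $z^{d-j}$ in $g_1$ has modulus at most $e^{jM}$ for each $j$, and*
$$\langle M\rangle\le\frac{d^{10}S}{2(d+1)}.$$

*Proof.* The quantity $\delta$ is unchanged by affine maps, so we can compute it on $Z$:
$$\delta\le\sum_{z\in Z}\log^+|z|+\sum_{\{z,z'\}\subset Z}\log^+\frac1{|z-z'|}.$$
Thus $\Delta:=\langle\delta\rangle\le S+(|Z|-1)S\le(2d+6)S$.

Since $m\ge\log|u_1-u_2|-\delta$, the product formula gives $\langle m\rangle\ge-\Delta$. Together with $\nu=\max(m,0)-m$ and $m\le2\delta$, this gives $\langle\nu\rangle\le3\Delta$. Hence $\langle E\rangle\le6(d-1)\Delta$.

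The $y_i$ are distinct, so $\langle D\rangle=0$. Lemma 3 now yields
$$\langle\lambda\rangle\le6(d-1)\Delta\quad(d\le4),\qquad\quad\langle\lambda\rangle\le36d(d-1)\Delta\quad(d\ge5).$$
Next, $\alpha=(u_1-u_2)/(z_1-z_2)$ and $\log|u_1-u_2|\le m+\delta\le3\delta$. So $h(\alpha)\le3\Delta+S$.

Set
$$M=\lambda+2\delta+\big|\log|\alpha|\big|+\log^+|z_1|.$$
The numbers $\beta=z_1-u_1/\alpha$ and $r_j/\alpha$ have modulus at most $e^M$, and $|1/A|\le e^{(d-1)M}$. The coefficient bounds therefore follow from
$$g_1(z)=\prod_{j=1}^d(z-\beta-r_j/\alpha)+\beta/A.$$
Finally, $\langle M\rangle\le\langle\lambda\rangle+8\Delta+3S$. This is at most $143S$, $243S$ and $367S$ for $d=2,3,4$ respectively, and at most $144d^3S$ for $d\ge5$. Each of these is at most $d^{10}S/(2d+2)$. ∎

### (3) Prediction of the time gaps

There are at least $2k+1$ late values, so three of them lie on one orbit of $g$. Write them as
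$$w,\qquad w'=g^b(w),\qquad w''=g^{b'}(w'),\qquad b,b'\ge1.$$
Put $U=\log^+|w|$. By (3) and Lemma 4,
$$\langle U\rangle>(d+1)\langle M\rangle.$$
The product formula then gives a test for vanishing.

**Vanishing test.** *If $y\in K$ satisfies $\log|y|\le C\big((d+1)M-U\big)$ at every place, for some constant $C>0$, then $y=0$.*

Let $\ell=\log|\alpha|$. Whenever $\log|y|>M$, Lemma 4 gives
$$\big|g_1(y)/y^d-1\big|\le e^M/|y|<1,\qquad\log|g(y)|+\ell=d\,(\log|y|+\ell)>0.\tag{5}$$
In particular $|g(y)|>|y|$, so (5) can be iterated.

Choose a place with $U>2M$. At this place $|w'|>|w|>1$. Only one of the true runs has values of modulus greater than $1$ there. By (2), it follows that $w'=f^a(w)$ for some $a\ge1$. Equations (2) and (5) give
$$d^aU+\ell=d^b(U+\ell).\tag{6}$$
So $d^{b-a}=(U+d^{-a}\ell)/(U+\ell)$. Since $|\ell|<U/2$, this ratio lies strictly between $2/3$ and $2$. Therefore $a=b$.

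The same argument applies to $w'$ and $w''$ at the same place. We have shown that
$$w'=f^a(w)=g^a(w),\qquad w''=f^{a'}(w')=g^{a'}(w')$$
for some $a,a'\ge1$.

### (4) Prediction of the leading coefficient

Call a place *large* if $U>M$. At every large place, (6) holds with $b=a$, so $\ell=0$.

Put $w_i=f^i(w)$ and $\tilde w_i=g^i(w)$. At a large place both have modulus $e^{d^iU}$. The quotients
$$Q_i=\frac{g_1(\tilde w_i)/\tilde w_i^{\,d}}{f(w_i)/w_i^d}$$
therefore satisfy $|Q_i-1|\le e^{M-d^iU}<1$.

By definition, $\tilde w_{i+1}/w_{i+1}=A(\tilde w_i/w_i)^dQ_i$. Write $[a]=1+d+\dots+d^{a-1}$. Since $\tilde w_0=w_0$ and $\tilde w_a=w_a$,
$$A^{[a]}\prod_{i=0}^{a-1}Q_i^{\,d^{a-1-i}}=1.\tag{7}$$
Thus $|A^{[a]}-1|<1$ at large places. The corresponding identity for $w'$ and $w''$ gives $|A^{[a']}-1|\le e^{M-d^aU}$. Applying (1) twice,
$$|A^{[a]}-1|=|A^{[a][a']}-1|=|A^{[a']}-1|\le e^{M-d^aU}.$$
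At the other places $U\le M$, and $\log|A^{[a]}-1|\le(d^a-1)M$. So at every place
$$\log|A^{[a]}-1|\le d^a(2M-U).$$
The vanishing test gives $A^{[a]}=1$.

### (5) Prediction of the other coefficients

With $A^{[a]}=1$, equations (1) and (7) give, at every large place,
$$|Q_0-1|\le\max_{1\le i<a}|Q_i-1|,\tag{8}$$
where an empty maximum is $0$. Let $P=g_1-f$, which has degree less than $d$. Since $Q_0=g_1(w)/f(w)$, we obtain
$$|P(w)|\le e^{dU}e^{M-dU}=e^M.$$

Suppose $P$ has degree $j\ge1$, with leading coefficient $\gamma\neq0$. At a large place, comparing $\gamma w^j$ with $P(w)$ and the lower terms gives
$$|\gamma|e^{jU}\le e^{(d-j+1)M+(j-1)U}.$$
At the other places $|\gamma|\le e^{(d-1)M}$. Hence $\log|\gamma|\le dM-U$ everywhere, and the vanishing test gives $\gamma=0$. This contradiction shows that $P$ is constant.

Now $g_1$, like $f$, has no $z^{d-1}$ term. The estimate for $Q_i$ at large places improves to $|Q_i-1|\le e^{2M-2d^iU}$, and (8) gives $|P|\le e^{2M-dU}$. At the other places $|P|\le e^{dM}$. So $\log|P|\le(d+1)M-U$ everywhere, and $P=0$. We have proved that
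$$g=Af.$$

It remains to identify $A$. If $a=1$, then $A=1$. Suppose $a\ge2$. All coefficients now lie in $\Omega$, so at a large place $|Q_i-1|\le e^{-2d^iU}$. Also $Q_0=1$ and $Q_1=A^{-d}f(Aw_1)/f(w_1)$. By (1) and (7), $|Q_1-1|\le e^{-2d^2U}$. Therefore
$$|A^{-d}f(Aw_1)-f(w_1)|\le e^{-d^2U}<1.$$
A nonzero polynomial over $\Omega$ has modulus at least $1$ at any point of modulus greater than $1$. Hence $f(Az)=A^df(z)$. Induction gives $g^i=A^{[i]}f^i$, so $g^a=f^a$.

Return to the original coordinate. If $f$ and $g$ are real, then $A=\pm1$. If $A=-1$, then $[a]$ is even, which forces $d$ to be odd, and so $F(-z)=-F(z)$. This proves Theorem 1. ∎

### (6) Failure with fewer values

We prove Theorem 2. Substitute $x_j=X^{d^{jT}}$, so that the data become polynomials in $X$ of distinct positive degrees. Select $d+2$ of the values, and name them $z_1,\dots,z_{d+2}$ in order of increasing degree.

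In the original variables, let $g$ be the polynomial of degree at most $d$ with
$$g(z_i)=z_{i-1}\quad(2\le i\le d+1),\qquad g(z_1)=z_{d+2}.$$
The selected values lie on the orbit of $z_{d+1}$. Use the other $k-1$ values as initial conditions of further orbits. Then $g$ explains the data, and it is real if they are.

The coefficient of $z^d$ in $g$ is
$$\sum_{i=1}^{d+1}\frac{g(z_i)}{\prod_{l\le d+1,\ l\ne i}(z_i-z_l)}.$$
After the substitution, the term $i=1$ has strictly the largest numerator degree, and its denominator degree is no larger than any other. It cannot cancel, so $\deg g=d$.

Every polynomial of the form in Theorem 1 multiplies degrees in $X$ by $d$. The equation $g(z_2)=z_1$ shows that $g$ does not. ∎

### (7) Quadratic, cubic and quartic equations

For one run of a real map, Theorem 1 requires 18 values in the quadratic case, 19 in the cubic case and 20 in the quartic case. The answer is unique, apart from the reflection of a cubic that is odd about its centre. Once $f$ is known, the grouping into runs and the time differences within each run are also determined, because the points $f^t(x_j)$ are all distinct.

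Faulty values can be tolerated. Suppose a set of at least $d+3k+13+2\kappa$ numbers contains at most $\kappa$ arbitrary ones, the rest being data. A polynomial of degree $d$ that explains all but $\kappa$ of the numbers explains at least $d+3k+13$ true values, so Theorem 1 applies to it.

In particular, take the logistic map and any transcendental $x_1\in(0,1)$. If a real quadratic has an orbit containing any 18 values of this run, in any order and with any gaps, then its equation is
$$z_{t+1}=4z_t(1-z_t).$$

## Conclusion

For every polynomial map and almost all initial conditions, the equation is determined by a short set of unlabelled values, up to the stated symmetry. The optimal number for $k$ runs lies between $d+k+2$ and $d+3k+13$. For one run, losing all timing information costs at most 14 values beyond the $d+2$ needed by the delay matrix.

The result concerns identifiability from exact data, and it does not supply an efficient algorithm. It does not cover non-generic initial conditions, such as a rational starting point for a map with rational coefficients. The exact threshold remains open.
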